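\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}

\title{A short proof of the large-data stability of rarefaction waves and
boundary layers for a viscous heat-conducting gas on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wan, Wang and Zhao proved that a weak rarefaction wave, and its superposition
with a weak non-degenerate stationary solution, are stable under large $H^1$
perturbations for the full compressible Navier--Stokes equations on the
half-line, for every adiabatic exponent. We give a short, self-contained proof
of both results. The new step is the upper bound for the temperature. The three
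ordinary $H^1$ estimates imply $M(t)^2\le C+C\int_0^tM^2D$, where $M$ controls
the maximum of the temperature and $D$ is the entropy dissipation. Gronwall's
lemma then replaces the truncated energy estimates of Li and Liang used in
earlier proofs.
\end{abstract}

\section{Introduction}

\subsection{The theorem}
Fix $R,\mu,\kappa>0$ and $\gamma>1$, and put $c_v=R/(\gamma-1)$. Let
$U=(\rho,u,\theta)$ be the density, velocity and temperature of a gas in
$x>0$. Write
\[
P=R\rho\theta,\qquad v=1/\rho,\qquad \ell=\ln\rho,\qquad \dot F=F_t+uF_x .
\]
The conservation laws of mass, momentum and energy are equivalent to
\begin{equation}\label{NS}
\dot\ell+u_x=0,\qquad
\dot u+R\theta_x+R\theta\ell_x=\mu vu_{xx},\qquad
c_v\dot\theta+R\theta u_x=v(\kappa\theta_{xx}+\mu u_x^2).
\end{equation}
We prescribe
\begin{equation}\label{data}
U(0,x)=U_0(x),\qquad (u,\theta)(t,0)=(u_-,\theta_-).
\end{equation}

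\emph{The rarefaction wave.} Let $U_+$ be the state at $x=\infty$. The
3-rarefaction curve through $U_+$ is the curve on which
$\rho^{1-\gamma}\theta$ and $u-\frac2{\gamma-1}\sqrt{R\gamma\theta}$ are
constant. We parametrize it as $U=\cU(w)$ by the characteristic speed
$w=u+\sqrt{R\gamma\theta}$. Let $U_m$ be a state with
\begin{equation}\label{H1}
U_m=\cU(w_m),\qquad U_+=\cU(w_+),\qquad 0\le w_m\le w_+,\qquad u_m\le0 .
\end{equation}
The rarefaction wave is $U^R=\cU(w^R)$, where $w^R(t,x)$ is the point of
$[w_m,w_+]$ nearest to $x/t$. Its usual smooth approximation is
$\bar U=\cU(w)$, where $w$ is the solution of $w_t+ww_x=0$ given by
\begin{equation}\label{w}
w(t,x)=w_0(\xi),\quad x=\xi+(1+t)w_0(\xi),\quad
w_0(\xi)=w_m+\frac{w_+-w_m}{\Gamma(q+1)}\int_0^{\max(\xi,0)}s^qe^{-s}\,ds .
\end{equation}
Here $q\ge2$ is fixed; \cite{WWZ} takes $q\ge16$.

\emph{The boundary layer.} Let $\tilde U(x)$ be a stationary solution of
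\eqref{NS} with $(\tilde u,\tilde\theta)(0)=(u_-,\theta_-)$. We assume that it
is non-degenerate: for some $K\ge1$,
\begin{equation}\label{H2}
|\partial_x^n(\tilde U-U_m)|\le K\tilde\delta e^{-x/K}\quad(n=0,1,2),\qquad
\tilde\delta=|(u_--u_m,\theta_--\theta_m)| .
\end{equation}
The constant solution $\tilde U\equiv U_m$ is allowed. Set
\[
\hat U=\tilde U+\bar U-U_m,\qquad
\delta=\tilde\delta+|(u_+-u_m,\theta_+-\theta_m)| .
\]
Function spaces and unmarked integrals are over $x\in(0,\infty)$, and
$\|\cdot\|$ is the $L^2$ norm. A \emph{strong solution} on $[0,T]$ is a
solution with $\rho,\theta>0$, $U-\hat U\in C([0,T];H^1)$ and
$(u-\hat u,\theta-\hat\theta)\in L^2(0,T;H^2)$.

\begin{theorem}[Wan--Wang--Zhao \cite{WWZ}]\label{main}
For every $K\ge1$ there are $\varepsilon,C>0$, depending only on
$K,R,\gamma,\mu,\kappa,q$, with the following property. Assume \eqref{H1},
\eqref{H2}, $\delta\le\varepsilon$, and
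\[
|U_+|\le K,\qquad \|U_0-\hat U(0)\|_{H^1}\le K,\qquad
\rho_0,\theta_0\ge1/K,\qquad (u_0,\theta_0)(0)=(u_-,\theta_-).
\]
Then \eqref{NS}--\eqref{data} has a unique global strong solution. It satisfies
$C^{-1}\le\rho,\theta\le C$ and
\begin{gather}
\sup_{t\ge0}\|U-\hat U\|_{H^1}^2+\int_0^\infty\Big(\|(U-\hat U)_x\|^2
+\|(u-\hat u,\theta-\hat\theta)_{xx}\|^2\Big)dt\le C,\label{concl1}\\
\lim_{t\to\infty}\ \sup_{x>0}\big|U-(\tilde U+U^R-U_m)\big|=0.\label{concl2}
\end{gather}
\end{theorem}

The case $\tilde U\equiv U_m$ is Theorem~1 of \cite{WWZ}, including the
impermeable wall $u_-=0$. The case $u_m<0$ is Theorem~2 of \cite{WWZ}. As
there, the perturbation may be arbitrarily large, and the admissible wave
strength depends on its size.

\subsection{Previous work}
Small perturbations in the outflow problem were treated by Kawashima, Nakamura,
Nishibata and Zhu \cite{KNNZ} and by Qin \cite{Qin}. Large perturbations of the
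stationary solution were treated in \cite{Qin} for $\gamma$ close to $1$, and
by Wan, Wang and Zou \cite{WWZou} for all $\gamma$. The only proof of
Theorem~\ref{main} that we know is the original one. It has four parts.
\begin{enumerate}
\item[(a)] An entropy estimate, coupled to an estimate of the density gradient.
\item[(b)] Density bounds, from Jiang's localization \cite{J1,J2} of the
representation formula of Kazhikhov and Shelukhin \cite{KS}.
\item[(c)] An upper bound for $\theta$, by the method of Li and Liang
\cite{LL}. With $\psi=u-\hat u$ and $\vartheta=\theta-\hat\theta$, one first
tests the equations with $(\vartheta-2)_+$, $\psi(\vartheta-2)_+$ and $\psi^3$
to bound $\iint\vartheta_x^2$. The $H^1$ estimates come afterwards.
\item[(d)] A lower bound for $\theta$ that deteriorates in time, compensated by
a six-step continuation argument.
\end{enumerate}

Two recent papers on neighbouring problems contain devices that shorten (a), (b)
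and (d), and we use them. Wang and Zhang \cite{WZ} study waves on the whole
line. They include the dissipation integral in the bootstrap hypothesis and
measure the error of the profile in $L^{4/3}_tL^1_x$. Li and Liu \cite{LiLiu}
study constant states in planar magnetohydrodynamics. They cancel the stress by
normalizing with a cell integral. They also obtain time-uniform lower bounds
for $v$ and $\theta$ from the fact that the dissipation is large only on a set
of times of bounded measure. For constant heat conductivity, both papers still
use the truncation argument (c).

\subsection{What is new}
The contribution of this paper is the proof, and its main point is that
\emph{the truncation argument in {\rm(c)} can be deleted}. In
Section~\ref{sec:upper} we go directly to the three standard $H^1$ estimates
and record how they depend on $M=1+\sup(\theta+\psi^2)$. They close by
Gronwall's lemma against the entropy dissipation. No preliminary estimate of
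$\int\vartheta^2$, $\int\psi^4$ or $\iint\vartheta_x^2$ is needed. We have not
found this argument in the literature.

The other parts also become short. The entropy estimate is decoupled from the
density gradient, and after it the waves appear only as a forcing of norm at
most $1$. Both density bounds come from one linear scalar ODE, \eqref{ode}.
This is a form of the normalization in \cite{LiLiu} that is anchored at a
particle, so the outflow boundary needs no separate treatment. A single
continuity argument ends the proof.

No result of the papers above is assumed. Local existence, which \cite{WWZ}
takes as standard, is proved in the appendix for completeness.

\medskip\noindent\emph{Conventions.} Constants $c,C>0$ depend only on
$K,R,\gamma,\mu,\kappa,q$, and $a\sim1$ means $c\le a\le C$. We take
$\delta\le1$ so small that $\bar U,\tilde U,\hat U$, which are within $C\delta$
of $U_+$, have density and temperature $\sim1$. We often use
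$\|F\|_\infty^2\le2\|F\|\|F_x\|$.

\section{The profile}

Let $r=(r_1,r_2,r_3)$ be the residual of $\hat U$ in \eqref{NS}, that is, the
left sides minus the right sides. Put
\[
\omega(t)=\min\Big(\delta,\frac1{1+t}\Big),\qquad
\beta(x)=\tilde\delta e^{-x/K},\qquad
h=\omega\,(1+x)e^{-x/K}+|w_{xx}|+w_x^2 .
\]
Note that $\int_0^\infty\omega^p\,dt\le\frac p{p-1}\delta^{p-1}$ for $p>1$.

\begin{lemma}\label{profile}
\begin{enumerate}
\item[\rm(i)] $\bar u_x\ge0$, $|\bar U_x|\le C\omega$, $\|\hat U_x\|\le C\delta$,
and $\|\bar U-U^R\|_\infty\to0$ as $t\to\infty$. Moreover
\begin{equation}\label{simple}
c_v\bar\theta_x=\sqrt{R\bar\theta/\gamma}\;\bar u_x,\qquad
\bar\theta_t+\bar u\bar\theta_x=-(\gamma-1)\bar\theta\bar u_x .
\end{equation}
\item[\rm(ii)] $\|h\|_{L^1}\le C\omega$, $\|h\|_\infty\le C$ and
$\int_0^\infty\|h\|^2dt\le C\delta$.
\item[\rm(iii)] $|\bar U_{xx}|+|\bar U_x|^2+|r|+|r_{1x}|\le Ch$.
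\item[\rm(iv)] $(\hat u,\hat\theta)(t,0)=(u_-,\theta_-)$, $u_-\le0$, and
$\tilde\delta\le C|u_-|\tilde\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $\tau=1+t$, formula \eqref{w} gives
\[
w_x=\frac{w_0'}{1+\tau w_0'},\qquad w_{xx}=\frac{w_0''}{(1+\tau w_0')^3},
\qquad dx=(1+\tau w_0')\,d\xi .
\]
Hence $0\le w_x\le C\omega$ and $\|w_x\|_{L^1}\le w_+-w_m\le C\delta$. Since
$\bar u_x=\frac2{\gamma+1}w_x$ and $|\bar U_x|\le Cw_x$, the three inequalities
follow. The definition of $\cU$ gives
\[
\bar u_x=\sqrt{R\gamma\bar\theta}\;\bar\ell_x,\qquad
\bar\theta_x=(\gamma-1)\bar\theta\bar\ell_x,\qquad
\bar U_t+\bar u\bar U_x=-\sqrt{R\gamma\bar\theta}\;\bar U_x .
\]
These imply \eqref{simple}, and show that $\bar U$ solves \eqref{NS} with
$\mu=\kappa=0$. Finally $x/t=w+(\xi+w)/t$, so
$0\le w^R-w\le(\max(\xi,0)+w_+)/t$. This tends to $0$ uniformly for
$\xi\le\sqrt t$. For $\xi\ge\sqrt t$ we have $w^R-w\le w_+-w_0(\sqrt t)\to0$.

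(ii) Like $w_0'$, the function $w_x(t,\cdot)$ first increases and then
decreases. So $\|w_{xx}\|_{L^1}\le2\|w_x\|_\infty\le C\omega$. Also
$|w_{xx}|\le C$ and, unless $w$ is constant,
\[
\int_0^\infty\|w_{xx}\|^2dt\le\int_0^\infty\!\!\int_0^\infty
\frac{(w_0'')^2}{(1+\tau w_0')^5}\,d\tau\,d\xi
=\frac14\int_0^\infty\frac{(w_0'')^2}{w_0'}\,d\xi\le C\delta .
\]
The other two terms of $h$ are covered by the bounds on $\omega$ and $w_x$.

(iii) The bound for the derivatives of $\bar U$ is the chain rule. At $x=0$ we
have $\xi\le0$, because $w_0\ge0$. Thus $\bar U(t,0)=U_m$, and
\[
|\hat U-\tilde U|=|\bar U-U_m|\le C\omega x,\qquad |\hat U-\bar U|\le C\beta .
\]
Subtract from $r$ the inviscid equations for $\bar U$ and the full equations
for $\tilde U$. This gives
\[
|r|\le C\Big(|\hat U-\bar U|\,|(\bar U_t,\bar U_x)|
+|\hat U-\tilde U|\,|(\tilde U_x,\tilde U_{xx})|
+|\bar U_x||\tilde U_x|+|\bar U_{xx}|+|\bar U_x|^2\Big)\le Ch .
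\]
The bound for $r_{1x}$ follows in the same way from
$\hat\rho r_1=[(\tilde\rho-\rho_m)(\bar u-u_m)+(\bar\rho-\rho_m)(\tilde u-u_m)]_x$.

(iv) The first claim follows from $\bar U(t,0)=U_m$. The flux
$\tilde\rho\tilde u=\tilde\rho(0)u_-=\rho_mu_m$ is constant, so $u_-\le0$ and
$|\tilde u|\le C|u_-|$. Therefore both
\[
\tilde u_x=-\tilde u\tilde\ell_x\qquad\text{and}\qquad
\kappa\tilde\theta_{xx}=c_v\tilde\rho\tilde u\tilde\theta_x
+\tilde P\tilde u_x-\mu\tilde u_x^2
\]
are bounded in modulus by $C|u_-|\beta$. Integrating from infinity, once and
twice respectively, gives
$|u_--u_m|+|\theta_--\theta_m|\le C|u_-|\tilde\delta$.
\end{proof}

\section{The a priori estimate}

We use the perturbation
\[
\Psi=(\phi,\psi,\vartheta)=\big(\ln(\rho/\hat\rho),\,u-\hat u,\,\theta-\hat\theta\big).
\]
It satisfies $\psi=\vartheta=0$ at $x=0$, and
\begin{align}
\dot\phi+\psi_x&=f_1:=-\psi\hat\ell_x+g_1,\label{p1}\\
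\dot\psi+R\vartheta_x+R\theta\phi_x-\mu v\psi_{xx}
&=f_2:=-\psi\hat u_x-R\vartheta\hat\ell_x+g_2,\label{p2}\\
c_v\dot\vartheta+R\theta\psi_x-v(\kappa\vartheta_{xx}+\mu\psi_x^2)
&=f_3:=-c_v\psi\hat\theta_x-R\vartheta\hat u_x+g_3,\label{p3}
\end{align}
where
\[
g_1=-r_1,\quad g_2=\mu(v-\hat v)\hat u_{xx}-r_2,\quad
g_3=(v-\hat v)(\kappa\hat\theta_{xx}+\mu\hat u_x^2)+2\mu v\hat u_x\psi_x-r_3 .
\]
These equations show that a strong solution has $\Psi_t\in L^2(0,T;L^2)$.
Define
\[
\cN(T)=\sup_{[0,T]}\Big(\|\Psi\|_{H^1}^2+\|1/\theta\|_\infty\Big)
+\int_0^T\Big(\|\Psi_x\|^2+|u_-|\phi(t,0)^2\Big)dt .
\]
The hypotheses of Theorem~\ref{main} give $\cN(0)\le C$.

\begin{proposition}\label{apriori}
There is a constant $C_0$, independent of $N$ and $T$, with the following
property. For every $N$ there is $\varepsilon(N)>0$ such that, if
$\delta\le\varepsilon(N)$, every strong solution on $[0,T]$ with $\cN(T)\le N$
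satisfies
\[
\cN(T)+\int_0^T\big(\|(\psi,\vartheta)_{xx}\|^2+\|\Psi_t\|^2\big)dt\le C_0 .
\]
\end{proposition}

Until the end of Section~\ref{sec:upper} we assume $\cN(T)\le N$. Constants
that may depend on $N$ are written $C_N$ or $O_N(\cdot)$. The constants $c,C$
never depend on $N$, and no constant depends on $T$. Thus
$|\Psi|,\rho,v,\theta,1/\theta\le C_N$. We choose $\varepsilon(N)$ so that
$C_N\delta^{1/4}\le1$ for each of the finitely many constants $C_N$ below.

We first bound the forcing. As in \cite{NK,WWZ}, we use
$|\Psi(t,x)|\le|\phi(t,0)|+\sqrt x\,\|\Psi_x\|$. With Lemma~\ref{profile}(iv)
it gives $\int\beta|\Psi|^2\le C\delta(|u_-|\phi(t,0)^2+\|\Psi_x\|^2)$. Since
$|\hat U_x|\le C(\omega+\beta)\le C\delta$, we obtain
\begin{equation}\label{weight}
\int_0^T\!\!\int\big(\beta+|\hat U_x|^2\big)|\Psi|^2\le C_N\delta\le1 .
\end{equation}
By Lemma~\ref{profile}(iii),
\begin{equation}\label{g}
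|g|\le C_N\big(h+\beta|\Psi|+|\hat U_x||\Psi_x|\big),\qquad
|f|+|f_{1x}|\le C_N\big(h+(\beta+|\hat U_x|)|\Psi|+\delta|\Psi_x|\big).
\end{equation}
Hence, by \eqref{weight} and Lemma~\ref{profile}(ii),
\begin{equation}\label{force}
\int_0^T\big(\|f\|^2+\|f_{1x}\|^2\big)dt\le C_N\delta\le1 .
\end{equation}

\section{The entropy estimate}

Let $\Phi(s)=s-1-\ln s$. The relative entropy and its dissipation are
\[
\eta=R\hat\theta\,\Phi(e^{-\phi})+\frac{\psi^2}2+c_v\hat\theta\,\Phi(\theta/\hat\theta),
\qquad
D(t)=\int\Big(\frac{\psi_x^2}\theta+\frac{\vartheta_x^2}{\theta^2}\Big).
\]

\begin{lemma}\label{entropy}
$\displaystyle\sup_{[0,T]}\int\rho\eta+\int_0^T\big(D+|u_-|(\rho\eta)(t,0)\big)dt\le C$.
\end{lemma}

\begin{proof}
Regard $\eta$ as a function of $(\phi,\psi,\vartheta,\hat\theta)$. Then
\[
\rho\eta_\phi=R\hat\theta(\rho-\hat\rho),\quad \eta_\psi=\psi,\quad
\eta_\vartheta=c_v\vartheta/\theta,\quad
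\eta_{\hat\theta}=R\Phi(e^{-\phi})-c_v\Phi(\hat\theta/\theta).
\]
Multiply \eqref{p1}, \eqref{p2}, \eqref{p3} by $\rho\eta_\phi$, $\rho\psi$,
$\rho\vartheta/\theta$ and add, using
\begin{align*}
P-\hat P&=R\hat\theta(\rho-\hat\rho)+R\rho\vartheta,\\
(P-\hat P)_x&=R\rho\vartheta_x+P\phi_x+R(\rho-\hat\rho)\hat\theta_x+(P-\hat P)\hat\ell_x .
\end{align*}
The terms containing $\hat\ell_x$ cancel, and we get
\begin{equation}\label{ident}
(\rho\eta)_t+\Big[\rho u\eta+(P-\hat P)\psi-\mu\psi\psi_x
-\kappa\frac{\vartheta\vartheta_x}\theta\Big]_x
+\hat\theta\Big(\mu\frac{\psi_x^2}\theta+\kappa\frac{\vartheta_x^2}{\theta^2}\Big)
=\rho S_1+S_2,
\end{equation}
where
\begin{align*}
S_1&=-\hat u_x\Big(\psi^2+\frac{R\vartheta^2}\theta\Big)
+\hat\theta_x\psi\Big(R(1-e^{-\phi})-\frac{c_v\vartheta}\theta\Big)
+(\hat\theta_t+u\hat\theta_x)\eta_{\hat\theta},\\
S_2&=\rho\Big(\eta_\phi g_1+\psi g_2+\frac\vartheta\theta g_3\Big)
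+\kappa\hat\theta_x\frac{\vartheta\vartheta_x}{\theta^2}.
\end{align*}

In $S_1$, replacing $\hat U$ by $\bar U$ with $\Psi$ fixed costs
$O_N(\beta|\Psi|^2)$. Keeping only the terms quadratic in $\Psi$ then costs
$O_N(\omega|\Psi|^3)$. With $\chi=\vartheta/\bar\theta$, the quadratic part of
$\eta_{\hat\theta}$ becomes $\frac12(R\phi^2-c_v\chi^2)$. So \eqref{simple}
gives $S_1=-\bar u_xQ+O_N(\beta|\Psi|^2+\omega|\Psi|^3)$, where
\[
Q=\psi^2+\frac{R\bar\theta}2\big((\gamma-1)\phi^2+\chi^2\big)
-\sqrt{R\bar\theta/\gamma}\;\psi\,\big((\gamma-1)\phi-\chi\big).
\]
By Cauchy--Schwarz, $((\gamma-1)\phi-\chi)^2\le\gamma((\gamma-1)\phi^2+\chi^2)$,
and therefore $Q\ge\psi^2/2\ge0$. Since $\bar u_x\ge0$, \eqref{g} yields
\[
\rho S_1+S_2\le C_N\big(\beta|\Psi|^2+|\hat U_x||\Psi||\Psi_x|
+\omega|\Psi|^3+h|\Psi|\big).
\]
By \eqref{weight}, the first two terms have space-time integral at most
$C_N\delta^{1/2}$. The last two have space-time integral at most
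\[
C_N\int_0^T\omega\|\Psi\|_\infty\,dt\le C_N\int_0^T\omega\|\Psi_x\|^{1/2}dt
\le C_N\Big(\int_0^\infty\omega^{4/3}dt\Big)^{3/4}\le C_N\delta^{1/4}.
\]
Now integrate \eqref{ident}. The bracket equals $-|u_-|\rho\eta$ at $x=0$, and
$\int\rho\eta\le C$ at $t=0$.
\end{proof}

\section{The density, and the temperature from below}

Fix $(t,x)$, and let $I=[x,x']$ be the interval with $\int_I\rho=1$. Apply
Jensen's inequality, for the probability measure $\rho\,dx$ on $I$, to each
term of $\eta$. Lemma~\ref{entropy} gives
\begin{equation}\label{cell}
|I|=\int_I\rho v\sim1,\qquad \int_I\rho|u|\le C,\qquad \int_I\rho\theta\sim1 .
\end{equation}
In particular $\theta\sim1$ at some point of $I$, and $\int_I\theta\le CV$,
where $V(t)=\|v(t)\|_\infty$. Integrate the derivatives of $\ln\theta$,
$\theta^{1/2}$ and $\theta^{3/2}$ from that point to $x$. By Cauchy--Schwarz,
\begin{equation}\label{three}
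|\ln\theta|\le C+C\|\theta_x/\theta\|,\qquad
\theta\le C+CV\|\theta_x/\theta\|^2,\qquad
\theta^3\le C+CV\|\theta_x\|^2 .
\end{equation}
Here $\|\theta_x/\theta\|^2\le2D+C_N\delta^2\le2D+1$. Let
$\cB=\{t\in[0,T]:D(t)>1\}$. Use Lemma~\ref{entropy}, the first inequality of
\eqref{three} off $\cB$, and the second on $\cB$. This gives
\begin{equation}\label{good}
|\cB|\le C,\qquad \theta\sim1\ \text{ for }t\notin\cB,\qquad
\theta\le C(1+VD)\ \text{ for all }t .
\end{equation}

We label particles by the mass coordinate
\[
y=Y(t)+\int_0^x\rho(t,x')\,dx',\qquad Y(t)=|u_-|\int_0^t\rho(s,0)\,ds .
\]
This is a $C^1$ change of variables with $y_x=\rho$ and $y_t=-\rho u$. So the
dot is the time derivative at fixed $y$, and $\partial_y=v\partial_x$. The gas
occupies $y\ge Y(t)$, and $Y$ is nondecreasing. Hence a particle present at some
time was present at all earlier times.

\begin{lemma}\label{density}
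$\rho\sim1$.
\end{lemma}

\begin{proof}
In terms of the stress $\sigma=\mu u_x-P$, the first two equations of
\eqref{NS} read
\[
\mu\dot v=\sigma v+R\theta,\qquad \dot u=\sigma_y .
\]
Fix a particle $y_0$. For as long as it is in the domain, define
\[
k(t,y)=\exp\Big(-\frac1\mu\int_{y_0}^yu\,dy'\Big),\qquad
Z(t)=\int_{y_0}^{y_0+1}vk\,dy,\qquad p(t)=\frac{v(t,y_0)}{Z(t)} .
\]
These functions are absolutely continuous in $t$, since $\sigma\in L^2_tH^1_y$
on the cell $[y_0,y_0+1]$. By \eqref{cell}, $k\sim1$ on the cell and $Z\sim1$.
Thus $p$ is comparable to $v(t,y_0)$. Write $\sigma_0=\sigma(t,y_0)$. Then
$\mu\dot k=(\sigma_0-\sigma)k$, and so
\[
\mu Z'=\sigma_0Z+R\int_{y_0}^{y_0+1}\theta k\,dy .
\]
The stress cancels in the quotient $p$:
\begin{equation}\label{ode}
p'+bp=a\,\theta(t,y_0),\qquad a=\frac R{\mu Z}\sim1,\qquad
b=a\int_{y_0}^{y_0+1}\theta k\,dy\sim1 .
\end{equation}
Since $p(0)\sim1$, it follows that
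\[
ce^{-Ct}+c\int_0^te^{-C(t-s)}\theta(s,y_0)\,ds\le v(t,y_0)
\le C+C\int_0^te^{-c(t-s)}\theta(s,y_0)\,ds .
\]
The upper bound and \eqref{good} give $V(t)\le C+C\int_0^tVD\,ds$. Hence
$V\le C$ by Gronwall's lemma.

For the lower bound let $T_0=|\cB|+1\le C$. If $t\le T_0$, the first term on
the left is at least $c$. Otherwise $[t-T_0,t]\setminus\cB$ has measure at
least $1$, so the second term is at least $c$ by \eqref{good}.
\end{proof}

\begin{lemma}\label{lower}
$\theta\ge c$.
\end{lemma}

\begin{proof}
By \eqref{NS} and Lemma~\ref{density}, there is a constant $C_1\le C$ such that
\[
c_v\rho\dot\theta-\kappa\theta_{xx}=\mu u_x^2-Pu_x\ge-\frac{P^2}{4\mu}
\ge-C_1c_v\rho\theta^2 .
\]
Choose $m_0\sim1$ so that $\theta\ge2m_0$ at $t=0$, at $x=0$, at $x=\infty$,
and for $t\notin\cB$. Put
\[
m(t)=\big(m_0^{-1}+C_1|\cB\cap[0,t]|\big)^{-1}\ge c,\qquad n=\max(m-\theta,0).
\]
Where $n>0$ we have $t\in\cB$, so $m'=-C_1m^2\le-C_1\theta^2$ and
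$c_v\rho\dot n\le-\kappa\theta_{xx}$. The function $n$ vanishes at $t=0$, at
$x=0$ and for large $x$. Multiplying by $n$ and integrating gives
$\frac{c_v}2\frac d{dt}\int\rho n^2\le-\kappa\|n_x\|^2\le0$. Hence $n=0$.
\end{proof}

\section{The temperature from above, and the derivatives}\label{sec:upper}

Define the nondecreasing functions
\[
M(t)=1+\sup_{s\le t,\ x>0}(\theta+\psi^2)(s,x),\qquad
A(t)=1+\int_0^tM^2D\,ds .
\]
We shall prove $M^2\le CA$. Note that $u^2\le CM$, and that $\|\psi\|\le C$ by
Lemmas~\ref{entropy} and~\ref{density}. Since $\int_0^TD\,dt\le C$,
Cauchy--Schwarz and the monotonicity of $M$ give
\begin{equation}\label{MA}
\int_0^tMD\,ds\le CA^{1/2},\qquad A^{1/2}\le CM .
\end{equation}
We also use the basic parabolic estimate. If $\zeta_t-a\zeta_{xx}=G$ with
$a(t,x)\sim1$ and $\zeta(t,0)=0$, then multiplication by $-\zeta_{xx}$ gives
\begin{equation}\label{par}
\|\zeta_x(t)\|^2+\int_0^t\big(\|\zeta_{xx}\|^2+\|\zeta_t\|^2\big)ds
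\le C\|\zeta_x(0)\|^2+C\int_0^t\|G\|^2ds .
\end{equation}

\medskip\noindent\textbf{Step 1: the density gradient.}
This is the classical estimate of Kanel' \cite{Kanel}. Let
$z=\mu\phi_y=\mu v\phi_x$. Differentiating \eqref{p1} in $y$ gives
$\dot z=\mu v(f_1-\psi_x)_x$. By \eqref{p2}, the function $F=z^2/2+z\psi$
therefore satisfies
\[
\rho\dot F=\rho z(\dot z+\dot\psi)+\rho\psi\dot z
=\mu\phi_x\big(-R\theta\phi_x-R\vartheta_x+f_2+\mu vf_{1x}\big)
+\mu\psi(f_1-\psi_x)_x .
\]
As $z,\dot z,\psi,\dot\psi\in L^2_{t,y}$, the function $F$ is absolutely
continuous along almost every particle path. Integrate along each path until
time $t$ or until it leaves the domain, and then integrate in $y$. At an exit
point $\psi=0$, so $F\ge0$ there. Hence
\[
\int\rho F(t)\le\int\rho F(0)+\int_0^t\!\!\int\rho\dot F .
\]
Integrate the term $\psi(f_1-\psi_x)_x$ by parts. Then use
$F\ge z^2/4-\psi^2$, Young's inequality, $\theta\ge c$ and \eqref{force}:
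\begin{equation}\label{s1}
\|\phi_x(t)\|^2+\int_0^t\!\!\int\theta\phi_x^2
\le C+C\int_0^t\!\!\int\Big(\psi_x^2+\frac{\vartheta_x^2}\theta\Big)
\le C+C\int_0^tMD\,ds\le CA^{1/2}.
\end{equation}

\medskip\noindent\textbf{Step 2: the velocity gradient.}
Write \eqref{p2} as
\[
\psi_t-\mu v\psi_{xx}=f_2-u\psi_x-R\vartheta_x-R\theta\phi_x .
\]
We have $\|u\psi_x\|^2+\|\vartheta_x\|^2\le CM^2D$ and
$\|\theta\phi_x\|^2\le M\int\theta\phi_x^2$. By \eqref{par}, \eqref{force},
\eqref{s1} and \eqref{MA},
\begin{equation}\label{s2}
\|\psi_x(t)\|^2+\int_0^t\|(\psi_{xx},\psi_t)\|^2ds
\le C\big(A+MA^{1/2}\big)\le CMA^{1/2}.
\end{equation}

\medskip\noindent\textbf{Step 3: the temperature gradient.}
Write \eqref{p3} as
\[
c_v\vartheta_t-\kappa v\vartheta_{xx}
=f_3-c_vu\vartheta_x-R\theta\psi_x+\mu v\psi_x^2 .
\]
We have $\|u\vartheta_x\|^2+\|\theta\psi_x\|^2\le CM^3D$. Since $\psi(t,0)=0$,
\[
\|\psi_x^2\|^2=-3\int\psi\psi_x^2\psi_{xx}
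\le3M^{1/2}\|\psi_x^2\|\|\psi_{xx}\|,\qquad\text{so}\qquad
\|\psi_x^2\|^2\le9M\|\psi_{xx}\|^2 .
\]
By \eqref{par}, \eqref{force}, \eqref{s2} and \eqref{MA},
\begin{equation}\label{s3}
\|\vartheta_x(t)\|^2+\int_0^t\|(\vartheta_{xx},\vartheta_t)\|^2ds
\le C\big(MA+M^2A^{1/2}\big)\le CM^2A^{1/2}.
\end{equation}

\medskip\noindent\textbf{Step 4: Gronwall's lemma.}
The last inequality of \eqref{three}, with $V\le C$, and \eqref{s3} give
\[
\theta^3\le C\big(1+\|\vartheta_x\|^2\big)\le CM^2A^{1/2}.
\]
Likewise \eqref{s2} gives
\[
\psi^6\le M\|\psi\|_\infty^4\le4M\|\psi\|^2\|\psi_x\|^2\le CM^2A^{1/2}.
\]
The right sides are nondecreasing in $t$. Taking suprema, we get
$M^3\le CM^2A^{1/2}$, that is,
\[
M^2\le CA .
\]
Thus $A'=M^2D\le CDA$. Since $\int_0^TD\,dt\le C$, we conclude that $A\le C$
and $M\le C$.

\begin{proof}[Proof of Proposition~\ref{apriori}]
We now know that $\rho,\theta\sim1$. Hence $\rho\eta\ge c|\Psi|^2$ and
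$D\ge c\|(\psi_x,\vartheta_x)\|^2$. Lemma~\ref{entropy} and
\eqref{s1}--\eqref{s3} then bound by $C$ every term in the proposition except
$\int_0^T\|\phi_t\|^2dt$. For that term use $\phi_t=f_1-u\phi_x-\psi_x$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Enlarge $C_0$ so that $\cN(0)\le C_0$, and take $N=2C_0$ and
$\varepsilon=\varepsilon(N)$. By Lemma~\ref{local} below, there is a unique
strong solution on a maximal interval $[0,T^*)$. The function $\cN$ is
continuous there, and by Proposition~\ref{apriori} it takes no value in
$(C_0,2C_0]$. So $\cN\le C_0$ throughout, and Lemma~\ref{local} gives
$T^*=\infty$.

All the estimates above now hold on $[0,\infty)$. They give $\rho,\theta\sim1$
and \eqref{concl1}. To pass from $\phi$ to $\rho-\hat\rho=\hat\rho(e^\phi-1)$,
use \eqref{weight} and
$|(\rho-\hat\rho)_x|\le C(|\phi_x|+|\hat U_x||\phi|)$.

Finally,
\[
\int_0^\infty\|\Psi\|_\infty^4\,dt\le C\int_0^\infty\|\Psi_x\|^2dt<\infty,\qquad
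\|\Psi(t)-\Psi(s)\|_\infty^2\le C\|\Psi(t)-\Psi(s)\|\le C|t-s|^{1/2}.
\]
So $\|\Psi(t)\|_\infty^4$ is integrable and uniformly continuous, and hence
tends to $0$. With Lemma~\ref{profile}(i) this proves \eqref{concl2}.\qed

\appendix
\section{Local existence}

\begin{lemma}\label{local}
For each $N$ there is $\tau>0$ with the following property. Let data be given
at a time $t_0\ge0$, with $\Psi(t_0)\in H^1\times H^1_0\times H^1_0$,
$\theta(t_0)>0$ and $\|\Psi(t_0)\|_{H^1}^2+\|1/\theta(t_0)\|_\infty\le N$. Then
there is a unique strong solution on $[t_0,t_0+\tau]$.
\end{lemma}

\begin{proof}
This is the usual iteration. The bounds on the profile are uniform in time, so
we take $t_0=0$ and $\tau\le1$. Let $X$ be the set of
$\zeta=(\psi,\vartheta)\in H^1(0,\tau;L^2)\cap L^2(0,\tau;H^2\cap H_0^1)$ with
the given initial value and
\[
\sup_t\|\zeta\|_{H^1}^2+\int_0^\tau\|(\zeta_t,\zeta_{xx})\|^2dt\le L .
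\]
Here $L\ge N$ is chosen below. By weak compactness, $X$ is complete for the norm
$\|\zeta\|_*^2=\sup_t\|\zeta\|^2+\int_0^\tau\|\zeta_x\|^2dt$.

\emph{The map.} For $\zeta\in X$ put $u=\hat u+\psi$. The function $f_1$ does
not involve $\phi$, and
\[
\int_0^\tau\big(\|u_x\|_\infty+\|f_1-\psi_x\|_{H^1}\big)dt\le C_L\tau^{1/2}.
\]
Backward characteristics stay in $x\ge0$, because $u_-\le0$. Integration along
them gives a unique solution $\phi\in C([0,\tau];H^1)$ of \eqref{p1}. It
satisfies $\|\phi\|_{H^1}\le C_N$ if $\tau$ is small in terms of $L$.

Write \eqref{p2}--\eqref{p3} as $\zeta_t-v\Lambda\zeta_{xx}=G$, with
$\Lambda=\operatorname{diag}(\mu,\kappa/c_v)$, and evaluate $v$ and $G$ at
$(\phi,\zeta)$. Then $\|G\|^2\le C_L(1+\|\psi_{xx}\|)$, the worst term being
$v\psi_x^2$. Let $\zeta^*$ solve $\zeta^*_t-v\Lambda\zeta^*_{xx}=G$ with the
given initial and boundary values. It exists by \eqref{par}, now with constant
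$C_N$, and the method of continuity starting from the heat equation. By
\eqref{par}, the quantity defining $X$ is at most $C_N+C_L\tau^{1/2}$ for
$\zeta^*$. Choosing $L$ large and then $\tau$ small, we get $\zeta^*\in X$.

\emph{Contraction.} Let $\Delta$ denote differences between two inputs
$\zeta_1,\zeta_2$, and let $e=\Delta\zeta^*$. The equation
\[
(\partial_t+u_1\partial_x)\Delta\phi=-(\phi_{2x}+\hat\ell_x)\Delta\psi-\Delta\psi_x
\]
gives $\sup_t\|\Delta\phi\|\le C_L\tau^{1/2}\|\Delta\zeta\|_*$. Next test
$e_t-v_1\Lambda e_{xx}=\Delta v\,\Lambda\zeta^*_{2xx}+\Delta G$ with $e$.
Integrate by parts the diffusion term and the term $R\theta_1\Delta\phi_x$ of
$\Delta G$. This gives
\begin{align*}
\frac d{dt}\|e\|^2+C_N^{-1}\|e_x\|^2\le{}&
C_L\big(\|\Delta\zeta\|_{H^1}+\|e\|_{H^1}\big)\big(\|e\|+\|e\|_\infty\big)\\
&+C_L\big(1+\|\zeta_{2xx}\|+\|\zeta^*_{2xx}\|\big)\|\Delta\phi\|\,\|e\|_{H^1}.
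\end{align*}
Since $\int_0^\tau(\|e\|+\|e\|_\infty)^2dt\le C\tau^{1/2}\|e\|_*^2$, we obtain
$\|e\|_*\le C_L\tau^{1/4}(\|\Delta\zeta\|_*+\|e\|_*)$. So the map is a
contraction for small $\tau$.

Its fixed point satisfies $\|\theta(t)-\theta(0)\|_\infty\le C_L\tau^{1/4}$, so
$\theta>0$ for small $\tau$. Any two strong solutions with the same data lie in
$X$ for some $L$. The same contraction, applied on successive short intervals,
shows that they coincide.
\end{proof}

\end{document}
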